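\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}^{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pf}[1][]{\noindent{\em Proof#1}.\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}

\begin{document}

\title{A short proof of regularity of harmonic functions\\
for anisotropic fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract
\end{center}
\begin{scriptsize}
We give a short, self-contained proof of Sztonyk's theorems on H\"older
regularity of bounded harmonic functions and of the potential kernel of an
anisotropic fractional Laplacian of order $\alpha$. Both are obtained by
summing a tail estimate for the derivatives of the transition density over
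dyadic times. For harmonic functions the argument needs no regularity of the
L\'evy measure and reaches the exponent $\alpha$ when $\alpha\neq 1$.
\end{scriptsize}

\section{Introduction}\label{s:intro}

Fix $d\geq 2$ and $0<\alpha<2$. Consider a nondegenerate symmetric
$\alpha$-stable semigroup $\{P_t\}$ on $\R$, with densities $p_t$, L\'evy
measure $\nu$ and potential kernel
\[
  V(x)=\int_0^\infty p_t(x)\,dt .
\]
The definitions are collected in Section~\ref{s:prelim}. We reprove the two
main theorems of Sztonyk \cite{Sz}. They concern L\'evy measures which are
$\gamma$-measures on the unit sphere $\Sph$, see (\ref{e:gamma}), and they
involve the exponents
\[
  \kappa_0=\gamma-d+2\alpha,\qquad \kappa_1=\gamma-d+\alpha .
\]
The first one is \cite[Theorem 1]{Sz}.

\begin{theorem}\label{t:V}
Let $\nu$ be a $\gamma$-measure on $\Sph$ with $\kappa_0>0$. Then
$V\in C^{\kappa_0}_{\loc}(\R\setminus\{0\})$ if $\kappa_0\notin\N$, and
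$V\in C^{\kappa_0-}_{\loc}(\R\setminus\{0\})$ if $\kappa_0\in\N$. Moreover,
\begin{equation}\label{e:DV}
  |D^\beta V(x)|\leq c(\beta)\,|x|^{\alpha-d-|\beta|},
  \qquad x\neq 0,\quad |\beta|<\kappa_0 .
\end{equation}
\end{theorem}

The generator of $\{P_t\}$ is called the anisotropic fractional Laplacian. Its
harmonic functions are those with the mean value property (\ref{e:mv}). In the
next theorem $\nu$ is not assumed to satisfy (\ref{e:gamma}).

\begin{theorem}\label{t:u}
Let $0<\rho\leq\alpha$ and $\rho\neq 1$. If $u$ is bounded on $\R$ and harmonic
in $B(0,1)$, then $u\in C^\rho_{\loc}(B(0,1))$ and
\begin{equation}\label{e:main}
  \|u\|_{C^\rho(B(0,1-r))}\leq c(\rho)\,r^{-\rho}\|u\|_\infty,
  \qquad 0<r\leq 1/2 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 2]{Sz}. That theorem assumes $\kappa_1>0$ and gives
(\ref{e:main}) for some $\rho\in(0,\kappa_1]$, with $\rho=\kappa_1$ if
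$\alpha<1$ and with $\rho\in(1,\kappa_1)$ if $\kappa_1>1$. Since $\gamma\leq d$,
we have $\kappa_1\leq\alpha$, so Theorem~\ref{t:u} allows every
$\rho\in(0,\kappa_1]\setminus\{1\}$.

Let us recall the earlier proofs. Bass and Levin \cite{BL} obtained H\"older
continuity for jump kernels comparable to the isotropic one. Sztonyk \cite{Sz}
passes from $V$ to the Green function and the Poisson kernel of the ball, and
estimates their derivatives and boundary behaviour. The assumption on $\gamma$
was removed, and the exponent $\alpha$ reached, by Ros-Oton and Serra \cite{RS}.
They prove a Liouville theorem, derive an a priori estimate from it by blow-up
and compactness, and localize that estimate with cutoffs and weighted norms. See
\cite[Theorem 2.4.3]{FR} for a wider class of operators, and \cite{GR,TU} for
recent applications of these results. The closest work to ours is that of K\"uhn
\cite{K1,K2}. She deduces a global Schauder estimate from an $L^1$ bound on
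$\nabla p_t$. She then localizes it by a cutoff, estimates the resulting carr\'e
du champ term, and absorbs it in a weighted seminorm. Her results apply, in
particular, to functions for which $(P_tu-u)/t$ converges and is locally
bounded. The papers \cite{RS,K2} also treat inhomogeneous equations, which we do
not consider. Thus the regularity asserted above is known, and our contribution
is the proof.

The proof of Theorem~\ref{t:u} rests on the identity
\begin{equation}\label{e:key}
  P_tu-P_{2t}u=p_t*(u-P_tu).
\end{equation}
Inside the ball we have $u-P_tu=O(t)$, because the process leaves the ball
before time $t$ with probability $O(t)$. Elsewhere $u-P_tu$ is merely bounded.
However, at a fixed distance from the origin the tail of $D^\beta p_t$ carries
the same small factor $t$. So the derivatives of order $k$ of (\ref{e:key}) are
$O(t^{1-k/\alpha})$ inside the ball, and it remains to add up over dyadic $t$.
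Since the two errors have the same order, nothing has to be cut off or absorbed.
We need no Green function, Poisson kernel, Liouville theorem or compactness, and
no approximation of $u$ by smooth solutions. All exponents are treated at once,
and the same two lemmas (Lemmas~\ref{l:sum} and~\ref{l:p}) give
Theorem~\ref{t:V}.

The individual tools are not new. Lemma~\ref{l:sum} is the classical summation
argument of Bernstein, familiar from the description of H\"older spaces by
semigroups (cf.\ \cite[Chapter V]{St}). The separation of small and large jumps
and the Schwartz property in Lemma~\ref{l:p} follow \cite{Pi,BS,Sz}. The bound
(\ref{e:point}) is \cite[Lemma 2]{Sz}, and for $\beta=0$ it goes back to
\cite{BS,W}. We replace the induction on convolution powers in \cite{BS}, on
which \cite{Sz} relies, by the ``one big jump'' observation known from the
theory of heavy tails. Comparing $u$ with $P_tu$ through an exit time is a
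standard way to prove continuity of harmonic functions (cf.\ \cite{SW}), and we
bound the exit time by L\'evy's reflection inequality. All of these are proved
below. We take for granted only the basic properties of L\'evy processes
\cite{Sato}.

Section~\ref{s:prelim} contains the notation and the summation lemma. The
transition density is estimated in Section~\ref{s:p}, which ends with the proof
of Theorem~\ref{t:V}. Section~\ref{s:h} is devoted to Theorem~\ref{t:u}.

\section{Preliminaries}\label{s:prelim}

Sets and functions are Borel, and balls $B(x,r)$ are open. Let $\mu$ be a finite
symmetric measure on $\Sph$ which is not concentrated on a proper linear
subspace of $\R$. Put
\[
  \nu(A)=\int_{\Sph}\int_0^\infty \ind{A}(s\theta)\,s^{-1-\alpha}\,ds\,\mu(d\theta),
  \qquad
  \Phi(\xi)=\int_{\R}\bigl(1-\cos(\xi\cdot y)\bigr)\,\nu(dy).
\]
Then $\nu(sA)=s^{-\alpha}\nu(A)$ for $s>0$. The function $\Phi$ is homogeneous
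of degree $\alpha$, and it is continuous and positive on $\Sph$, so
$\Phi(\xi)\geq c|\xi|^\alpha$. Following \cite{BS}, we call $\nu$ a
{\em $\gamma$-measure on $\Sph$}, where $\gamma>0$, if
\begin{equation}\label{e:gamma}
  \nu(B(\theta,s))\leq c\,s^\gamma,\qquad \theta\in\Sph,\quad 0<s<1/2 .
\end{equation}
This forces $\gamma\leq d$: for small $s$ the shell $\{1-s<|y|<1+s\}$ has
$\nu$-measure comparable to $s$, and it is covered by $O(s^{1-d})$ balls
$B(\theta,2s)$.

Let $p_t$ be the symmetric probability density with Fourier transform
$e^{-t\Phi}$, and let $P_tu=p_t*u$. Homogeneity of $\Phi$ gives
\begin{equation}\label{e:scale}
  p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x),\qquad
  V(sx)=s^{\alpha-d}V(x),\qquad s,t>0 .
\end{equation}
Let $(X_t,P^x)$ be the corresponding right continuous L\'evy process. It is
strong Markov and $P_tu(x)=E^xu(X_t)$. Write
$\tau_U=\inf\{t\geq0:X_t\notin U\}$. As in \cite{Sz}, a bounded function $u$ is
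{\em harmonic} in an open set $D$ if
\begin{equation}\label{e:mv}
  u(x)=E^xu(X_{\tau_U}),\qquad x\in\R,
\end{equation}
whenever $U$ is open and bounded and $\overline U\subset D$. Here
$\tau_U<\infty$ almost surely, since $P^x(X_t\in U)\to0$ as $t\to\infty$.

For an open set $U$ and a noninteger $\rho>0$ with integer part $k$, the norm of
the H\"older space $C^\rho(U)$ is
\[
  \|f\|_{C^\rho(U)}=\sum_{|\beta|\leq k}\sup_U|D^\beta f|
  +\sum_{|\beta|=k}\ \sup_{x,y\in U,\,x\neq y}
  \frac{|D^\beta f(x)-D^\beta f(y)|}{|x-y|^{\rho-k}} .
\]
We write $f\in C^\rho_{\loc}(D)$ if $f\in C^\rho(U)$ for all $U$ as in
(\ref{e:mv}). We write $f\in C^{\kappa-}_{\loc}(D)$ if $f\in C^\rho_{\loc}(D)$
for all $\rho<\kappa$; it is enough to check noninteger $\rho$. Constants $c$
may vary from line to line. They depend only on $d$, $\alpha$, $\mu$, on
$\beta$ and $\rho$ where these occur, and on $\gamma$ where (\ref{e:gamma}) is
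assumed. Throughout,
\[
  \ell_n=2^{-n/\alpha},\qquad n=0,1,2,\dots
\]

\begin{lemma}\label{l:sum}
Let $U$ be open and convex, let $0<r\leq1$, and let $\rho>0$ be a noninteger
with integer part $k$. Suppose that $f_0,f_1,\ldots\in C^\infty(U)$ and
\[
  |D^\beta f_n|\leq M\ell_n^{\,\rho}\,(r\ell_n)^{-|\beta|}
  \quad\text{on }U,\qquad n\geq0,\quad |\beta|\leq k+1 .
\]
Then $f=\sum_n f_n$ satisfies $\|f\|_{C^\rho(U)}\leq cMr^{-\rho}$.
\end{lemma}

\pf For $|\beta|\leq k$ the series $\sum_n D^\beta f_n$ converges uniformly, so
$D^\beta f$ exists and $|D^\beta f|\leq cMr^{-|\beta|}\leq cMr^{-\rho}$. Now let
$|\beta|=k$ and $\delta=\rho-k\in(0,1)$. For distinct $x,y\in U$ put
$h=|x-y|/r$. We bound the increment of $D^\beta f_n$ by twice its supremum if
$\ell_n\leq h$, and by the mean value theorem if $\ell_n>h$. Summing two
geometric series, we get
\begin{align*}
  |D^\beta f(x)-D^\beta f(y)|
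  &\leq cMr^{-k}\Bigl(\sum_{\ell_n\leq h}\ell_n^{\,\delta}
        +h\sum_{\ell_n>h}\ell_n^{\,\delta-1}\Bigr)\\
  &\leq cMr^{-k}h^\delta=cMr^{-\rho}|x-y|^\delta .
\end{align*}
\eop

\section{Transition density and potential kernel}\label{s:p}

Only the first part of the following lemma is needed for Theorem~\ref{t:u}.

\begin{lemma}\label{l:p}
The densities $p_t$ are smooth, and for every multiindex $\beta$ and all $t,R>0$,
\begin{equation}\label{e:tail}
  \int_{\R}|D^\beta p_t|\leq c\,t^{-|\beta|/\alpha},\qquad
  \int_{|y|\geq R}|D^\beta p_t(y)|\,dy\leq c\,t^{-|\beta|/\alpha}\,tR^{-\alpha}.
\end{equation}
If $\nu$ is a $\gamma$-measure on $\Sph$, then also
\begin{equation}\label{e:point}
  |D^\beta p_t(x)|\leq c\,t^{-(d+|\beta|)/\alpha}
  \min\bigl(1,\ t^{1+\gamma/\alpha}|x|^{-\alpha-\gamma}\bigr),\qquad x\in\R .
\end{equation}
\end{lemma}

\pf By (\ref{e:scale}) we may take $t=1$. For a function or a measure $g$, let
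$T_Rg=\ind{B(0,R)^c}\,g$. Let $\bar\nu=T_1\nu$, let $\lambda<\infty$ be its
mass, and put
\[
  \Psi(\xi)=\int_{|y|<1}\bigl(1-\cos(\xi\cdot y)\bigr)\,\nu(dy)
  \geq \Phi(\xi)-2\lambda\geq c|\xi|^\alpha-2\lambda .
\]
Since $\int_{|y|<1}|y|^2\nu(dy)<\infty$, the function $\Psi$ is smooth and its
derivatives of order at least two are bounded. So all its derivatives grow at
most polynomially. Therefore $e^{-\Psi}$ is a Schwartz function, and hence the
Fourier transform of a Schwartz function $q$. Comparing Fourier transforms, we
find
\[
  p_1=e^{-\lambda}\sum_{n\geq0}\frac{q*\bar\nu^{*n}}{n!}.
\]
Thus $p_1$ is smooth, and with the rapidly decreasing function $f=|D^\beta q|$
we have
\begin{equation}\label{e:series}
  |D^\beta p_1|\leq e^{-\lambda}\sum_{n\geq0}\frac{f*\bar\nu^{*n}}{n!}.
\end{equation}

To prove (\ref{e:tail}), let $\|\cdot\|$ be the $L^1$ norm and $a=\alpha$. To
prove (\ref{e:point}), let $\|\cdot\|$ be the supremum norm and
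$a=\alpha+\gamma$. In either case $\|g*\bar\nu\|\leq\lambda\|g\|$, so
$\|D^\beta p_1\|\leq\|f\|<\infty$. What remains to be shown is that
$\|T_RD^\beta p_1\|\leq cR^{-a}$.

We first check that
\begin{equation}\label{e:one}
  \|T_sf\|+\|f*T_s\bar\nu\|\leq c\,s^{-a},\qquad s>0 .
\end{equation}
The first term is at most $s^{-a}\,\|\,|\cdot|^af\|$. In the $L^1$ case the
second term is at most $\|f\|\,\nu(B(0,s)^c)=cs^{-\alpha}$. In the other case,
partition $\R$ into congruent cubes $Q$ of diameter $1/3$. If $x-Q$ contains a
point $y$ with $|y|\geq\max(s,1)$, then homogeneity and (\ref{e:gamma}) give
\[
  \nu(x-Q)\leq\nu(B(y,2/5))\leq c|y|^{-\alpha-\gamma}\leq cs^{-a}.
\]
If it contains no such point, then $T_s\bar\nu(x-Q)=0$. Hence
$f*T_s\bar\nu(x)\leq cs^{-a}\sum_Q\sup_Qf\leq cs^{-a}$, and (\ref{e:one})
follows.

If a sum of $n+1$ vectors has length at least $R$, then one of them has length
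at least $s=R/(n+1)$. Consequently, at every point,
\[
  T_R(f*\bar\nu^{*n})\leq (T_sf)*\bar\nu^{*n}
  +n\,(f*T_s\bar\nu)*\bar\nu^{*(n-1)},
\]
where the last term is absent for $n=0$. By (\ref{e:series}) and (\ref{e:one}),
\[
  \|T_RD^\beta p_1\|\leq cR^{-a}\sum_{n\geq0}
  \frac{(n+1)^a(\lambda^n+n\lambda^{n-1})}{n!}\leq cR^{-a}.
\]
\eop

\pf[ of Theorem \ref{t:V}]
Write $V=\sum_{n\geq0}V_n$, where
\[
  V_0=\int_1^\infty p_t\,dt,\qquad
  V_n=\int_{2^{-n}}^{2^{1-n}}p_t\,dt,\quad n\geq1 .
\]
By (\ref{e:point}) and $d>\alpha$, we may differentiate under these integrals,
and every derivative of $V_0$ is bounded. For $n\geq1$, $|x|\geq1/2$ and every
$\beta$, the same estimate gives
\[
  |D^\beta V_n(x)|\leq c\int_{2^{-n}}^{2^{1-n}}t^{1+(\gamma-d-|\beta|)/\alpha}\,dt
  \leq c\,\ell_n^{\,\kappa_0-|\beta|}.
\]
Since $\ell_n\leq1$, Lemma~\ref{l:sum} with $r=1$ shows that
\[
  \|V\|_{C^\rho(B(\theta,1/2))}\leq c,\qquad \theta\in\Sph,
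\]
for every noninteger $\rho\in(0,\kappa_0]$. By (\ref{e:scale}),
$V\in C^\rho(B(x,|x|/2))$ for all $x\neq0$. Every compact subset of
$\R\setminus\{0\}$ is covered by finitely many such balls, so
$V\in C^\rho_{\loc}(\R\setminus\{0\})$. This proves both regularity assertions.
If $|\beta|<\kappa_0$, we may choose $\rho>|\beta|$. Then $D^\beta V$ is bounded
on $\Sph$, and (\ref{e:DV}) follows from (\ref{e:scale}).
\eop

\section{Harmonic functions}\label{s:h}

Harmonicity is used only through the next lemma.

\begin{lemma}\label{l:u}
If $u$ is bounded on $\R$ and harmonic in an open set containing
$\overline{B(x,R)}$, then
\[
  |u(x)-P_tu(x)|\leq c\,tR^{-\alpha}\|u\|_\infty,\qquad t>0 .
\]
\end{lemma}

\pf Let $\tau=\tau_{B(x,R)}$. The Markov property at time $t$ and (\ref{e:mv})
give $E^x[u(X_\tau);\,\tau>t]=E^x[u(X_t);\,\tau>t]$. Using (\ref{e:mv}) once
more,
\[
  |u(x)-P_tu(x)|=\bigl|E^x[u(X_\tau)-u(X_t);\,\tau\leq t]\bigr|
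  \leq2\|u\|_\infty\,P^x(\tau\leq t).
\]
On $\{\tau\leq t\}$ we have $|X_\tau-x|\geq R$, and the increment $X_t-X_\tau$
is symmetric given the past up to time $\tau$, by the strong Markov property. So
with conditional probability at least $1/2$ we have
$(X_t-X_\tau)\cdot(X_\tau-x)\geq0$, and then $|X_t-x|\geq R$. By (\ref{e:tail})
with $\beta=0$,
\[
  P^x(\tau\leq t)\leq2P^x(|X_t-x|\geq R)\leq c\,tR^{-\alpha}.
\]
\eop

\pf[ of Theorem \ref{t:u}]
We may assume that $\|u\|_\infty=1$. Fix $r\in(0,1/2]$ and put
$t_n=2^{-n}r^\alpha=(r\ell_n)^\alpha$. Let $u_0=P_{t_0}u$ and, for $n\geq1$,
\[
  u_n=P_{t_n}u-P_{t_{n-1}}u=p_{t_n}*g_n,\qquad\text{where }\ g_n=u-P_{t_n}u .
\]
The second equality is the semigroup property, as in (\ref{e:key}). By
Lemma~\ref{l:u}, $P_{t_n}u\to u$ at every point of $B(0,1)$, so
$u=\sum_{n\geq0}u_n$ there. All derivatives of $p_t$ are integrable, hence each
$u_n$ is smooth and its derivatives may be put on $p_{t_n}$.

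We have $|g_n|\leq2$ on $\R$, and Lemma~\ref{l:u} with $R=r/2$ gives
$|g_n|\leq c\,t_nr^{-\alpha}$ on $B(0,1-r/2)$. Therefore, for $x\in B(0,1-r)$
and $n\geq1$, (\ref{e:tail}) yields
\begin{align*}
  |D^\beta u_n(x)|
  &\leq c\,t_nr^{-\alpha}\int_{|y|<r/2}|D^\beta p_{t_n}(y)|\,dy
       +2\int_{|y|\geq r/2}|D^\beta p_{t_n}(y)|\,dy\\
  &\leq c\,t_nr^{-\alpha}\,t_n^{-|\beta|/\alpha}
   =c\,\ell_n^{\,\alpha}\,(r\ell_n)^{-|\beta|}.
\end{align*}
The final bound also holds for $n=0$, by the first inequality in
(\ref{e:tail}). Since $\ell_n^{\,\alpha}\leq\ell_n^{\,\rho}$, Lemma~\ref{l:sum}
with $U=B(0,1-r)$ gives (\ref{e:main}). As $r$ can be arbitrarily small,
$u\in C^\rho_{\loc}(B(0,1))$.
\eop

\begin{thebibliography}{99}

\bibitem{BL} R. F. Bass, D. A. Levin, {\it Harnack inequalities for jump
processes,} Potential Anal. 17 (2002), 375--388.

\bibitem{BS} K. Bogdan, P. Sztonyk, {\it Estimates of the potential kernel and
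Harnack's inequality for the anisotropic fractional Laplacian,} Studia Math. 181
(2007), 101--123; arXiv:math/0507579.

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, {\it Integro-Differential
Elliptic Equations,} Birkh\"auser, 2024.

\bibitem{GR} F. Grube, X. Ros-Oton, {\it Boundary regularity for general
elliptic operators of order $2s$,} arXiv:2605.18711.

\bibitem{K1} F. K\"uhn, {\it Schauder estimates for equations associated with
L\'evy generators,} Integral Equations Operator Theory 91 (2019);
arXiv:1812.06124.

\bibitem{K2} F. K\"uhn, {\it Interior Schauder estimates for elliptic equations
associated with L\'evy operators,} Potential Anal. 56 (2022); arXiv:2004.03210.

\bibitem{Pi} J. Picard, {\it Density in small time at accessible points for jump
processes,} Stochastic Process. Appl. 67 (1997), 251--279.

\bibitem{RS} X. Ros-Oton, J. Serra, {\it Regularity theory for general stable
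operators,} J. Differential Equations 260 (2016), 8675--8715; arXiv:1412.3892.

\bibitem{Sato} K.-I. Sato, {\it L\'evy Processes and Infinitely Divisible
Distributions,} Cambridge University Press, 1999.

\bibitem{SW} R. L. Schilling, J. Wang, {\it Strong Feller continuity of Feller
processes and semigroups,} arXiv:1006.5286.

\bibitem{St} E. M. Stein, {\it Singular Integrals and Differentiability
Properties of Functions,} Princeton University Press, 1970.

\bibitem{Sz} P. Sztonyk, {\it Regularity of harmonic functions for anisotropic
fractional Laplacians,} Math. Nachr. 283 (2010), 289--311. Statements are
numbered as in arXiv:0706.0413.

\bibitem{TU} R. Teymurazyan, J. M. Urbano, {\it Sharp regularity for the
anisotropic fractional Laplacian with Morrey data,} arXiv:2610.39947.

\bibitem{W} T. Watanabe, {\it Asymptotic estimates of multi-dimensional stable
densities and their applications,} Trans. Amer. Math. Soc. 359 (2007),
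2851--2879.

\end{thebibliography}
\end{document}
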